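\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\one}{\mathbf{1}}

\title{A dichotomy for distance budgets in spatial matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform divides a budget of service \emph{radius} among $n$ supply nodes before it sees where supply and demand are located in $[0,1]^k$, $k\ge2$. It then forms a maximum matching. The optimal division was known only when the average radius tends to zero. We determine it at fixed budgets, and find that for large budgets it depends on which side of the market is short. If demand exceeds supply, or equals it and $k\ge3$, equal radii are optimal among all allocations, up to $o(n)$ matches. If supply exceeds demand by any fixed fraction, equal radii are not optimal: a heavy-tailed allocation with \emph{bounded} average radius serves \emph{every} demand node with high probability. We also find an optimal allocation for all small budgets, and for every budget when demand is heavy. In the balanced plane we show that the optimal unmatched fraction at average radius $R$ is $\exp(-\Theta(R^{4/3}))$. The proofs combine a concavity property of matroid rank, a differential inequality for the marginal value of a supply node, and a Peierls argument that exchanges supply and demand.
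\end{abstract}

\tableofcontents

\section{Introduction}

A driver, a delivery drone or an ambulance can serve only the requests within its reach. Reach is paid for in pickup time, battery charge or incentives, and a platform often has to commit to it before it knows where supply and demand will be.

Ameen, Sentenac and Yu~\cite{ASY} model this decision with a bipartite random geometric graph. They prove a uniformity principle: when the budget limits the total \emph{volume} of the service regions, spreading it more evenly enlarges the expected maximum matching. For physical travel, the natural cost is the \emph{radius}. Their simulations show that the principle can then fail, and they pose the optimal allocation as an open problem. Ameen and Yu~\cite{AY} solve it when the average radius tends to zero, and leave the other regimes open. We address the remaining question: \emph{for a fixed average radius, which allocation fulfills the most demand?}

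The difficulty is that volume is a convex function of radius. A few nodes with very large radii cover the market many times over at almost no cost, and an optimal allocation has to be compared with all such designs.

Our main result is a dichotomy for large budgets. When supply is the short side, long radii never pay, and the uniform allocation is optimal. This includes the balanced market in dimensions $k\ge3$. When supply is in excess, by however small a fraction, long radii remove the loss entirely. A finite budget then serves all demand, whereas the uniform allocation loses a positive fraction at every budget.

We also solve the problem for small budgets, and for all budgets under heavy demand. Finally, we bound the gain from choosing radii after supply locations are known, which is a second question raised in~\cite{ASY}.

\subsection{Related literature}

\paragraph{Allocation of service range.}
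The uniformity principle of~\cite{ASY} concerns bounded allocations of equal total volume. The work~\cite{AY} treats the radius budget in balanced markets. It shows that the ranking of two bounded radius profiles reverses as they are scaled up, provided the more concentrated profile has a smaller support. It also shows that, as the average radius tends to zero, it is optimal to first order to give a common radius to a vanishing fraction of nodes. Neither paper identifies an optimal allocation at a fixed positive radius budget. Non-spatial flexibility design is studied in~\cite{JG,FMZ,ASY2}.

\paragraph{Matchings of random points.}
At unit density, a perfect matching of two samples of size $n$ needs a common radius of order $(\log n)^{3/4}$ for $k=2$~\cite{LS} and $(\log n)^{1/k}$ for $k\ge3$~\cite{SY}. The planar constant was recently identified in~\cite{COPW}. P\'erez-Gim\'enez and Raz~\cite{PR} announced that for $k\ge3$ isolated nodes are the last obstacle to a perfect matching. Our Proposition~\ref{prop:block} is an estimate of the same kind at fixed degree. Our full-service allocation uses hierarchical matching, as in~\cite{HPPS}, and resembles the heavy-tailed degree distributions of LT codes~\cite{Luby}.

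\paragraph{Methods.}
The concavity of expected matroid rank under Poisson sampling is due to Dughmi, Roughgarden and Yan~\cite{DRY}. Diminishing returns to volume, the main step of~\cite{ASY}, is a form of Kneser's inequality for parallel sets~\cite{Kneser}. We need a quantitative version, strong enough to survive the change from volume to radius. For balanced markets we adapt the Peierls argument of Ding and Zhuang~\cite{DZ} for the random field Ising model, with the coarse-graining of Fisher, Fr\"ohlich and Spencer~\cite{FFS}.

\subsection{Model}

Fix $k\ge2$ and $\xi>0$. There are $n$ supply nodes $s_i$ and $m=\lfloor\xi n\rfloor$ demand nodes $d_j$, all independent and uniform on $[0,1]^k$. An \emph{allocation} is a deterministic vector $\brho\in[0,\infty)^n$. Node $i$ can serve node $j$ if
\[
\|s_i-d_j\|_2\le\rho_i\,n^{-1/k}.
\]
Let $\mu(\brho)$ be the expected size of a maximum matching. Fix a cost exponent $\alpha\in(0,k)$. An allocation is \emph{feasible} for the budget $R>0$ if
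\[
\frac1n\sum_{i=1}^n\rho_i^\alpha\le R^\alpha .
\]
The distance budget is $\alpha=1$. The excluded endpoint $\alpha=k$ is the volume budget of~\cite{ASY}. We put no upper bound on individual radii.

Let $\OPT_n(R)$ be the supremum of $\mu$ over feasible allocations. A sequence of feasible allocations is \emph{optimal} if its value is $\OPT_n(R)-o(n)$, where $n\to\infty$ with $k,\alpha,\xi,R$ fixed.

The \emph{uniform allocation} is $R\one$. An \emph{activation allocation} with parameter $p\in(0,1]$ gives radius $Rp^{-1/\alpha}$ to $\lfloor pn\rfloor$ nodes and radius zero to the others. Let $\kappa$ be the volume of the unit ball. A node of radius $\rho$ has \emph{mean degree} $\xi\kappa\rho^k$, and we write
\[
\bar v=\xi\kappa R^k,\qquad\beta=\alpha/k .
\]

\subsection{Main results}

\subsubsection{The dichotomy}

\begin{theorem}[Uniformity principle for distance budgets]\label{thm:unif}
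Let $\xi\ge\xi_1$, where $\xi_1=1$ if $k\ge3$ and $\xi_1>1$ is arbitrary if $k=2$. There is $v_1=v_1(k,\alpha,\xi_1)$ such that the uniform allocation is optimal whenever $\bar v\ge v_1$.

It is also the only optimizer, in the following sense. For each $\theta>0$ there is $c>0$ such that, for large $n$, every feasible $\brho$ with $\#\{i:|\rho_i-R|\ge\theta\}\ge\theta n$ satisfies $\mu(\brho)\le\mu(R\one)-cn$.
\end{theorem}

For $\xi<1$, let $R_{\rm full}(\xi)$ be the infimum of the budgets at which some sequence of feasible allocations matches all $m$ demand nodes with probability tending to one. Put $\omega(x)=(\log x)^{3/4}$ if $k=2$, and $\omega(x)=(\log x)^{1/k}$ if $k\ge3$.

\begin{theorem}[Full service at a finite budget]\label{thm:full}
There are constants $C,c,\varepsilon_0>0$, depending only on $k$ and $\alpha$, such that
\[
R_{\rm full}(1-\varepsilon)\le C\,\omega(2/\varepsilon)\qquad\text{for all }\varepsilon\in(0,1).
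\]
If $k\ge3$ or $\alpha\ge1$, then also $R_{\rm full}(1-\varepsilon)\ge c\,\omega(2/\varepsilon)$ for $\varepsilon\le\varepsilon_0$.
\end{theorem}

Under the uniform allocation, a demand node is isolated with probability at least $e^{-\kappa R^k}-o(1)$. So for $\xi<1$ the uniform allocation is suboptimal at every budget $R>R_{\rm full}(\xi)$.

\subsubsection{Small budgets and heavy demand}

\begin{theorem}[Activation]\label{thm:act}
There are $\xi_0=\xi_0(k,\alpha)$ and $R_1=R_1(k,\alpha,\xi)>0$ such that, if $\xi\ge\xi_0$ or $R\le R_1$, then an activation allocation with a parameter $p$ independent of $n$ is optimal.
\end{theorem}

For $\xi\ge\xi_0$ this covers every budget. The proof characterizes $p$ by a one-dimensional fixed point equation. As $R\to0$, the mean degree of the active nodes tends to the positive root of $e^v=1+v/\beta$, in agreement with~\cite{AY}.

\subsubsection{Loss rates and the value of observing supply}

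A \emph{supply-aware} allocation may depend on the supply locations, and must be feasible for each realization. Let $\OPT_n^+(R)$ be the best value of such an allocation. For $\xi\ge1$, put
\[
\Lambda^+=1-\OPT_n^+(R)/n,\qquad\Lambda^{\rm u}=1-\mu(R\one)/n .
\]
The loss of an optimal ex-ante allocation lies between these two quantities.

\begin{theorem}[Loss rates]\label{thm:rates}
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem~\ref{thm:unif},
\[
e^{-\bar v}-o(1)\le\Lambda^+\le\Lambda^{\rm u}\le C(\bar v)\,e^{-\bar v}+o(1).
\]
Here $C(\bar v)$ is bounded, and $C(\bar v)\to1$ as $\bar v\to\infty$ if $k\ge3$.
\item[(ii)] Let $k=2$, $\xi=1$ and $\alpha\ge1$. There are $C,c>0$ such that, for large $R$ and then large $n$,
\[
\exp(-CR^{4/3})\le\Lambda^+\le\Lambda^{\rm u}\le\exp(-cR^{4/3}).
\]
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
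& $\xi<1$ & $\xi=1$ & $\xi>1$\\
\midrule
$k=2$ & heavy tail; $0$ & optimizer not identified; $e^{-\Theta(R^{4/3})}$ & uniform; $\Theta(e^{-\bar v})$\\
$k\ge3$ & heavy tail; $0$ & uniform; $\sim e^{-\bar v}$ & uniform; $\sim e^{-\bar v}$\\
\bottomrule
\end{tabular}
\caption{An optimal allocation, and the unmatched fraction of the short side, for large distance budgets ($\alpha=1$).}
\end{table}

\begin{remark}[What is not settled]
In the balanced plane, Theorem~\ref{thm:rates}(ii) shows that the uniform allocation is optimal up to a constant factor in the budget. We do not prove that it is exactly optimal there. Intermediate budgets with $\xi<\xi_0$ also remain open.
\end{remark}

\subsection{Notation and paper organization}

We write $|A|$ for the volume of a region or the size of a finite set, and $\cD(A)$ for the number of points of $\cD$ in $A$. The positive constants $C,c$ may change from line to line. For independent Poisson variables with means $a\ge b$, Chernoff's bound gives
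\begin{equation}\label{eq:chernoff}
\Prob\big(\mathrm{Poi}(a)\le\mathrm{Poi}(b)\big)\le\exp\big(-(\sqrt a-\sqrt b)^2\big).
\end{equation}
We use basic matroid theory~\cite{Oxley} and the Mecke formula~\cite{LP}.

Sections~\ref{sec:unif}, \ref{sec:act} and~\ref{sec:full} prove Theorem~\ref{thm:unif}, Theorem~\ref{thm:act}, and Theorems~\ref{thm:full} and~\ref{thm:rates}, respectively. Section~\ref{sec:concl} concludes. The Peierls argument is in Appendix~\ref{app}.

\section{Analysis for the uniformity principle}\label{sec:unif}

In this section and the next, we scale space by $(\xi n)^{1/k}$. Demand then has intensity one, and a node of mean degree $v$ serves a ball of volume $v$. In terms of the mean degrees $v_i$, the budget reads $\frac1n\sum_iv_i^\beta\le\bar v^\beta$.

Let $\cD$ be a Poisson process of intensity one on $\mathbb R^k$. A supply node is a pair $z=(x,v)$ of a location and a volume. For a finite family $T$ of supply nodes, let $N(T)$ be its set of neighbors in $\cD$, and let $\rk(T)$ be the size of a maximum matching of $T$ into $\cD$. This is the rank function of a transversal matroid. We say that $T$ \emph{spans} $z$ if $\rk(T+z)=\rk(T)$.

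Let $\cS$ be an independent Poisson process of supply nodes, of intensity $\lambda$, all with volume $w$. The \emph{blocking probability} is
\[
H(v)=H_{\lambda,w}(v)=\Prob\big((0,v)\text{ is spanned by a finite subset of }\cS\big).
\]
It is nonincreasing in $v$ and nondecreasing in $\lambda$. A node whose ball contains no demand is spanned. A node whose ball contains demand and meets no other service ball is not. Hence
\begin{equation}\label{eq:basic}
e^{-v}\le H(v)\le e^{-v}+2^k\lambda(v+w).
\end{equation}

Theorem~\ref{thm:unif} follows from three propositions. The first reduces the comparison with all other allocations to a one-variable inequality for $H$.

\begin{proposition}[Linearization]\label{prop:lin}
Let $\mathsf A$ be the activation allocation with parameter $p$. Let $w$ be the mean degree of its active nodes, and let $H=H_{p/\xi,w}$. Uniformly over feasible $\brho$,
\[
\mu(\brho)-\mu(\mathsf A)\le\sum_{i=1}^n\big(1-H(v_i)\big)-pn\big(1-H(w)\big)+o(n).
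\]
Moreover, $\mu(\mathsf A)\ge pn(1-H(w))-o(n)$.
\end{proposition}

The second bounds the curvature of $H$ from below, for all values of the parameters.

\begin{proposition}[Curvature]\label{prop:curv}
The function $H$ is continuously differentiable, $H'$ is locally absolutely continuous, and $0\le-H'\le H$. For almost every $v$,
\[
\text{\rm(a)}\quad H''(v)\ge c_k\frac{|H'(v)|^4}{H(v)^3},
\qquad\qquad
\text{\rm(b)}\quad H''(v)\ge e^{-v-2^k\lambda(v+w)},
\]
where $c_k>0$ depends only on $k$.
\end{proposition}

The third shows that, when supply is the short side, blocking is not much more likely than having no neighbor at all.

\begin{proposition}[Blocking]\label{prop:block}
Let $\lambda\le1/\xi_1$, with $\xi_1$ as in Theorem~\ref{thm:unif}. There are $C,c,w_0$, depending only on $k$ and $\xi_1$, such that for $w\ge w_0$, $K\ge1$ and $0\le y\le w$,
\[
H(w+y)\le\exp\big(-w-y+3K^{k/2}w^{1-k/2}\big)+Ce^{-w-cK}+e^{-2w}.
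\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Take $w=\bar v$ and $\lambda=1/\xi$. Put $G(y)=e^wH(w+y)$ for $y\ge-w$. All constants in the following estimates depend only on $k,\alpha,\xi_1$.

In Proposition~\ref{prop:block}, choose $K$ with $Ce^{-cK}\le1/12$, and then $y_0\ge1$ with $\exp(-y_0+3K^{k/2})\le1/12$. For large $w$ we get $G(y_0)\le1/4$.

Let $|y|\le1/2$. By~\eqref{eq:basic}, $G(y)\ge1/2$. Since $-G'\le G$, we have $G(y)\le e^{y_0+1}$. Since $G$ is convex,
\[
-G'(y)\ge\frac{G(y)-G(y_0)}{y_0-y}\ge\frac1{4(y_0+1)} .
\]
Proposition~\ref{prop:curv}(a) now gives $G''\ge c$ on $[-1/2,1/2]$. Put $a=-G'(0)$, so that $c\le a\le C$. By convexity,
\begin{equation}\label{eq:strong}
G(y)\ge G(0)-ay+c\min\{y^2,|y|\}\qquad\text{for all }y\ge-w .
\end{equation}

The normalized change in cost is $\tau(y)=\frac w\beta\big((1+y/w)^\beta-1\big)$. It satisfies $0\le y-\tau(y)\le Cy^2/w$ and $\tau(y)\ge-w/\beta$. We claim that, for large $w$,
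\begin{equation}\label{eq:tangent}
G(y)>G(0)-a\tau(y)\qquad\text{for all }y\ne0 .
\end{equation}
For $0<|y|\le c'w$, with $c'$ a small constant, this follows from~\eqref{eq:strong}. For $y\ge c'w$, the right side is at most $C-cw<0$. For $y\le-c'w$, the right side is at most $Cw$, while $G(y)\ge e^{c'w}$. This proves the claim.

By~\eqref{eq:tangent}, there is $a'>0$ such that
\[
g(v)=H(v)-H(w)+a'(v^\beta-w^\beta)
\]
is positive for $v\ne w$. Proposition~\ref{prop:lin} with $p=1$ and the budget constraint give
\[
\mu(\brho)-\mu(R\one)\le\sum_i\big(H(w)-H(v_i)\big)+o(n)\le-\sum_ig(v_i)+o(n).
\]
This proves optimality. The function $g$ is continuous and tends to infinity, so it is bounded below by a positive constant outside any neighborhood of $w$. This proves the second assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}}

Let $Q$ be a cube of side $L$, and let $N_L=L^k/\xi$. For a probability measure $\nu$ on $[0,\infty)$, let $\Pi_\nu$ be a Poisson process of supply nodes in $Q$ with intensity $\xi^{-1}dx\,\nu(dv)$. Put $F(\nu)=\E\rk(\Pi_\nu)$. Note that these nodes may use demand outside $Q$. From now on $\nu$ is the empirical law of the $v_i$, and $\nu_0=(1-p)\delta_0+p\delta_w$.

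\paragraph{Localization.}
For fixed $L$, and uniformly in $\brho$,
\begin{equation}\label{eq:local}
\frac{\mu(\brho)}n\le\frac{F(\nu)}{N_L}+o(1),
\qquad
\frac{\mu(\mathsf A)}n\ge\frac{F(\nu_0)}{N_L}-\frac CL-o(1).
\end{equation}
Adding or deleting a node changes a maximum matching by at most one. So we may take demand to be Poisson, at a cost $O(\sqrt n)$. Tile the market by translates of $Q$; the incomplete tiles contain $o(n)$ nodes.

For the first bound, extend demand to all of $\mathbb R^k$, and bound the rank of all supply by the sum of its ranks in the tiles. Each node falls in a given tile with probability $N_L/n$. Coupling each of these Bernoulli variables with a Poisson variable turns the supply in the tile into $\Pi_\nu$, with $O(N_L^2/n)$ expected changes.

For the second bound, make supply Poisson as well, and delete the nodes whose balls leave their tile. This deletes a fraction at most $C/L$, after which different tiles do not compete.

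\paragraph{Concavity.}
We use the argument of~\cite{DRY}. Let $\Pi_t=\Pi_{\nu_0+t(\nu-\nu_0)}$ and $f(t)=\E\rk(\Pi_t)$. Let $\zeta=\xi^{-1}dx\,(\nu-\nu_0)(dv)$ on $Q\times[0,\infty)$. Conditioning on the number of points and differentiating gives
\[
f'(t)=\E\int\rk(\Pi_t+z)\,\zeta(dz),\qquad
f''(t)=\E\iint\rk(\Pi_t+z+z')\,\zeta(dz)\,\zeta(dz').
\]
Here $z$ and $z'$ count as distinct nodes even if they coincide. Since $\zeta$ has total mass zero, the last integrand may be replaced by
\[
\rk(\Pi_t+z+z')-\rk(\Pi_t+z)-\rk(\Pi_t+z')+\rk(\Pi_t).
\]
This equals $-1$ if $z$ and $z'$ are parallel in the contraction of the matroid by $\Pi_t$, and $0$ otherwise. The relation of being parallel is symmetric and transitive, and it depends only on the two neighborhoods. So it has countably many disjoint classes $P$, and $f''(t)=-\E\sum_P\zeta(P)^2\le0$. Therefore $f(1)\le f(0)+f'(0)$, that is,
\begin{equation}\label{eq:concave}
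\frac{F(\nu)-F(\nu_0)}{N_L}\le\int\big(1-H_L(v)\big)\,(\nu-\nu_0)(dv).
\end{equation}
Here $H_L(v)$ is the probability that $\Pi_{\nu_0}$ spans a node of volume $v$ placed uniformly in $Q$.

\paragraph{Passing to the limit.}
We have $H_L\le H$, and $H_L\to H$ pointwise as $L\to\infty$. These functions are monotone, and $H$ is continuous by Proposition~\ref{prop:curv}. So the convergence is locally uniform. The budget makes the feasible laws $\nu$ tight. Combining~\eqref{eq:local} and~\eqref{eq:concave}, and letting $n\to\infty$ and then $L\to\infty$, gives the first assertion.

A node that is not spanned by the others is covered by every maximum matching. By the Mecke formula, $F(\nu_0)\ge pN_L(1-H_L(w))$. With~\eqref{eq:local} this gives the second assertion. \qed

\subsection{Proof of Proposition~\ref{prop:curv}}

\paragraph{Free demand nodes.}
For finite $T\subset\cS$, call $d\in\cD$ \emph{$T$-free} if some maximum matching of $T$ misses $d$. Equivalently, $d\in\cl_T(\cD-d)$. Here $\cl_T$ is the closure in the matroid whose independent sets are the sets of demand nodes that can be matched into $T$.

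By augmenting paths, $T$ spans a supply node if and only if that node has no $T$-free neighbor. Applying this to an auxiliary node adjacent only to $d$ shows that enlarging $T$ can only shrink the set of $T$-free nodes. Enlarging $\cD$ can only enlarge it.

Let $X(\cD)$ be the set of demand nodes that are $T$-free for every finite $T\subset\cS$. Let $B_v$ be the open ball of volume $v$ about the origin, and let $r_v$ be its radius. This ball contains finitely many demand nodes, so
\[
H(v)=\Prob\big(X(\cD)\cap B_v=\emptyset\big).
\]
The law of $X(\cD)$ is invariant under isometries.

\paragraph{First derivative.}
Let $\sigma$ be the uniform probability measure on the unit sphere. Let $W_v$ be the random set of unit vectors $u$ such that $X(\cD+r_vu)$ contains $r_vu$ and misses $B_v$. Apply the Mecke formula to the point of $X(\cD)$ nearest the origin, which is a.s.\ unique if it exists. This gives
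\[
1-H(v)=\int_0^vq(v')\,dv',\qquad q(v)=\E\,\sigma(W_v).
\]
If $W_v$ is nonempty, then $X(\cD)$ misses $B_v$, by monotonicity in $\cD$. So $q\le H$.

\paragraph{Second derivative.}
Fix a unit vector $u$, and let $C_v=B_v-r_vu$. These balls are nested, and the origin lies on each of their boundaries. By invariance,
\[
q(v)=\Prob\big(X(\cD+0)\text{ contains }0\text{ and misses }C_v\big).
\]
In the coordinates $x=r_v(u'-u)$ on $\bigcup_vC_v$, Lebesgue measure is $(1-\langle u,u'\rangle)\,\sigma(du')\,dv$. Apply the Mecke formula to the first point of $X(\cD+0)$ met by the growing ball, and then average over $u$. This shows that $q$ is locally absolutely continuous, with
\[
-q'(v)=\iint\big(1-\langle u,u'\rangle\big)\,\pi_v(u,u')\,\sigma(du)\,\sigma(du').
\]
Here $\pi_v(u,u')$ is the probability that $X(\cD+x+x')$ contains $x=r_vu$ and $x'=r_vu'$ and misses $B_v$.

We claim that this event holds whenever $u,u'\in W_v$. By monotonicity, $x$ and $x'$ lie in $X(\cD+x+x')$. Now let $d\in\cD\cap B_v$. Choose a finite $T$ for which $d$ is $T$-free in neither $\cD+x$ nor $\cD+x'$. We have $x\in\cl_T(\cD)$. If $x\notin\cl_T(\cD-d)$, the exchange axiom would give $d\in\cl_T(\cD-d+x)$, contrary to the choice of $T$. So $x\in\cl_T(\cD-d)$, and the same holds for $x'$. Hence
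\[
\cl_T(\cD-d+x+x')=\cl_T(\cD-d),
\]
and this set does not contain $d$. This proves the claim. Consequently
\begin{equation}\label{eq:second}
H''(v)\ge\E\iint_{W_v\times W_v}\tfrac12\|u-u'\|^2\,\sigma(du)\,\sigma(du').
\end{equation}

A spherical cap of radius $\delta$ has measure at most $C\delta$. So for each $u$, at least half of $W_v$ lies at distance at least $c\,\sigma(W_v)$ from $u$. The integral in~\eqref{eq:second} is therefore at least $c\,\sigma(W_v)^4$. Since $\Prob(\sigma(W_v)>0)\le H(v)$, H\"older's inequality gives (a).

If $B_v$ contains no demand and its closure meets no service ball, then $W_v$ is the whole sphere and the integral equals one. This gives (b). \qed

\subsection{Proof of Proposition~\ref{prop:block}}

By monotonicity we may assume $\lambda=1/\xi_1$. Let $r$ be the radius of a ball of volume $w$. The test node $z_0=(0,w+y)$ has radius between $r$ and $2r$.

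If $z_0$ is spanned, it lies in a circuit $T+z_0$ with $T\subset\cS$ finite. By minimality and Hall's theorem, $T$ can be matched, and
\begin{equation}\label{eq:circuit}
|N(T+z_0)|=|N(T)|=|T|.
\end{equation}
Also by minimality, any two nodes of $T+z_0$ are joined by a chain in which consecutive nodes share a neighbor. Consecutive nodes are within distance $3r$.

Let $t$ be the largest distance from the origin to a node of $T$, with $t=0$ if $T$ is empty. Put $t_0=Kr/w$. We treat three ranges of $t$.

\paragraph{Long circuits.}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:long}
There are $\Gamma$ and $w_0$, depending only on $k$ and $\xi_1$, such that for $w\ge w_0$ a circuit with $t>\Gamma r$ exists with probability at most $e^{-2w}$.
\end{lemma}

\paragraph{Short circuits.}
Suppose $t\le t_0$. By~\eqref{eq:circuit}, the number of demand nodes in $B_{w+y}$ is at most the number of supply nodes within distance $t_0$ of the origin. These counts have means $a=w+y\le2w$ and $b\le K^kw^{1-k}$. By~\eqref{eq:chernoff}, the probability is at most $\exp(-a+2\sqrt{ab})$; this bound is trivial if $a<b$. This gives the first term in the proposition.

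\paragraph{Intermediate circuits.}
Suppose $s<t\le2s$, where $s=2^jt_0\le\Gamma r$ and $j\ge0$. Take a grid of cubes of diameter $\delta s$, with $\delta\le\min\{1,1/(2\Gamma)\}$ to be chosen. Let $A$ be the union of the cubes that meet $T\cup\{0\}$. Let $U$ be the set of points within distance $r-\delta s$ of $A$. Then $U$ is covered by the balls of $T+z_0$, so~\eqref{eq:circuit} gives
\[
\cD(U)\le\cS(A).
\]
The number of possible sets $A$ is bounded in terms of $\delta$ and $k$.

To estimate this event, measure lengths in units of $r$. Put $r'=1-\delta s\in[1/2,1]$, and write $|A|=\kappa a^k$, so that $a\le3s\le3\Gamma$. Let
\[
f=(|U|/\kappa)^{1/2}-\sqrt\lambda\,a^{k/2}.
\]
By~\eqref{eq:chernoff}, the probability that $\cD(U)\le\cS(A)$ is at most $e^{-wf^2}$ when $f\ge0$. We give two lower bounds on $f$, with constants independent of $\delta$.

First, $U$ contains two balls of radius $r'$ whose centers are at least $s$ apart. Hence
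\[
f\ge r'^{\,k/2}+c_1s-C_1a .
\]
Second, the Brunn--Minkowski inequality gives
\[
f\ge(r'+a)^{k/2}-\sqrt\lambda\,a^{k/2}\ge r'^{\,k/2}+c_2a .
\]
The last step holds because the derivative $\frac k2\big((r'+a)^{k/2-1}-\sqrt\lambda\,a^{k/2-1}\big)$ is bounded below by a positive constant on $[0,3\Gamma]$. Here we use that $k\ge3$ or $\lambda<1$.

A convex combination of the two bounds eliminates $a$ and gives $f\ge r'^{\,k/2}+c_3s$. Since $r'^{\,k/2}\ge1-k\delta s/2$, choosing $\delta\le c_3/k$ yields $f\ge1+c_3s/2$. In the present units $ws=2^jK$. Summing over $A$ and $j$, the intermediate circuits contribute at most
\[
C\sum_{j\ge0}\exp\big(-w-c_32^jK\big)\le C'e^{-w-c_3K}. \tag*{\qed}
\]

\section{Analysis for activation}\label{sec:act}

We prove Theorem~\ref{thm:act}. We work with the cost variable $u=v^\beta$, and put
\[
f_0(u)=1-\exp(-u^{1/\beta}),\qquad f(u)=1-H_{\lambda,w}(u^{1/\beta}).
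\]
The function $f_0$ is strictly convex for $v<1-\beta$ and strictly concave for $v>1-\beta$. So $f_0(u)/u$ has a unique maximizer $v_*^\beta$, and $v_*>1-\beta$. The number $v_*$ solves $e^v=1+v/\beta$.

Fix $\eta\in(0,1)$ with $v_*-\eta>1-\beta$. Let $v_1>v_*+1$ be valid in Theorem~\ref{thm:unif} for $\xi_1=2$.

\begin{lemma}\label{lem:act}
There is $\lambda_0>0$ such that the following hold for $\lambda\le\lambda_0$ and $w\in[v_*-\eta,v_1]$.
\begin{enumerate}
\item[(a)] The ratio $f(u)/u$ has a unique maximizer $w_*^\beta$. The value $w_*=w_*(\lambda,w)$ is continuous in $(\lambda,w)$, and $|w_*-v_*|<\eta$.
\item[(b)] The tangent to $f$ at any point of $[w_*^\beta,v_1^\beta]$ lies above $f$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:basic} and monotonicity, $f\le f_0$, and $f\to f_0$ as $\lambda\to0$, uniformly in $u$ and $w$. The inequality $f''<0$ is equivalent to $vH''>(1-\beta)|H'|$. Fix a large $M$. By~\eqref{eq:basic}, Proposition~\ref{prop:curv}(b) and $|H'|\le H$, the function $f$ is strictly concave on $[(v_*-\eta)^\beta,M]$ once $\lambda$ is small.

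All maximizers of $f(u)/u$ tend to $v_*^\beta$ as $\lambda\to0$. They therefore lie in this interval, and strict concavity makes the maximizer unique.

For small $\lambda$, the clusters of overlapping service balls are a.s.\ finite, by comparison with a subcritical branching process. Whether a test node is spanned depends only on the clusters that meet its ball. Couple the supply processes by thinning. Then the graph on these clusters is a.s.\ unchanged by a small enough change of $(\lambda,w)$. So $H_{\lambda,w}(v)$ is continuous in $(\lambda,w)$, locally uniformly in $v$ by monotonicity. Hence the unique maximizer is continuous. This proves (a).

For (b), concavity gives the claim on $[w_*^\beta,M]$. On $[0,w_*^\beta]$, the given tangent lies above the tangent at $w_*^\beta$, which passes through the origin and dominates $f$. Finally, the slope of the given tangent is at least $f(v_1^\beta+1)-f(v_1^\beta)$. For small $\lambda$ this exceeds a positive constant independent of $M$. So the tangent exceeds $1$ beyond $M$, if $M$ was chosen large.
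\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:act}]
Put $\xi_0=\max\{2,1/\lambda_0\}$. If $\xi\ge\xi_0$ and $\bar v\ge v_1$, apply Theorem~\ref{thm:unif}. So assume $\bar v<v_1$. For
\[
\max\{\bar v,v_*-\eta\}\le w\le\max\{\bar v,v_*+\eta\},
\]
put $p(w)=(\bar v/w)^\beta$. If $\xi\ge\xi_0$ or $R$ is small, then $p(w)/\xi\le\lambda_0$ throughout this interval. The function
\[
\psi(w)=w-w_*\big(p(w)/\xi,w\big)
\]
is continuous, and it is positive at the right endpoint.

Suppose $\psi\ge0$ at the left endpoint. By Lemma~\ref{lem:act}(a), that endpoint is $\bar v$, and we take $w=\bar v$ and $p=1$. Lemma~\ref{lem:act}(b) and the budget give $\sum_if(v_i^\beta)\le nf(w^\beta)$.

Otherwise $\psi$ has a zero $w$, and we take $p=p(w)$. Then $f(u)\le u\,f(w^\beta)/w^\beta$ for all $u$, and the budget gives $\sum_if(v_i^\beta)\le pnf(w^\beta)$.

In both cases, Proposition~\ref{prop:lin} shows that the activation allocation with parameter $p$ is optimal.
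\end{proof}

\section{Analysis for full service and loss rates}\label{sec:full}

We now scale space by $n^{1/k}$, so that supply has intensity one and node $i$ has radius $\rho_i$. We use two published results.

\begin{itemize}
\item[(M)] For each $q$ there is $C_q$ with the following property. Except with probability $C_qN^{-q}$, two independent samples of $N\ge2$ uniform points in $[0,1]^k$ have a perfect matching whose edges all have length at most $C_q\,\omega(N)N^{-1/k}$. This is due to~\cite{LS,SY}. In this form it follows from~\cite[Theorem 1.1]{GS} and Birkhoff's theorem.
\item[(U)] Take two independent samples of $N$ uniform points in the unit square. Allow a point of the first to be matched to a point of the second only if the latter lies above it and to its right. For large $N$, a maximum matching leaves at least $c\sqrt N(\log N)^{3/4}$ points unmatched in expectation~\cite{Shor}.
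\end{itemize}

\subsection{The full-service allocation}

We prove the upper bound in Theorem~\ref{thm:full}. Let $\xi=1-\varepsilon$. Fix an integer $q$ with $q(1-\beta)\ge2$, and a large constant $M$. Subdivide the market dyadically.
\begin{itemize}
\item The \emph{base cubes} have volume $V\in[M\varepsilon^{-3},2^kM\varepsilon^{-3}]$.
\item For $1\le i\le h$, the \emph{level-$i$ cubes} have volume $U_i=2^{k(i-1)}U_1$. Here $U_1\in[V^q,2^kV^q]$ and $U_h=n$.
\end{itemize}
Put $\sigma_i=2V(2^k+i)$. The allocation is as follows.
\begin{itemize}
\item There are $\lceil(1-\varepsilon/4)n\rceil$ base nodes, of radius $\rho_0=C_0\,\omega(V)$, with $C_0$ a large constant.
\item There are $n_i=\lceil2\sigma_in/U_i\rceil$ level-$i$ nodes, of radius $\sqrt k\,U_i^{1/k}$. Each covers the level-$i$ cube that contains it.
\item The remaining nodes have radius zero.
\end{itemize}
For large $M$ we have $\sum_in_i\le CnV^{1-q}\le\varepsilon n/8$, so there are enough nodes. The average cost of the upper levels is at most
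\[
C\sum_i\sigma_iU_i^{\beta-1}\le CV^{1-q(1-\beta)}\le1 .
\]
So the allocation is feasible for a budget $R\le C\omega(2/\varepsilon)$.

\paragraph{Poissonization.}
We can couple so that, with probability tending to one, three inclusions hold. Demand is contained in a Poisson process of intensity $1-3\varepsilon/4$. The base nodes contain a Poisson process of intensity $1-\varepsilon/2$. For each $i$, the level-$i$ nodes contain a Poisson process of intensity $\sigma_i/U_i$. The last inclusion fails for some $i$ with probability at most $he^{-ch}$, since $\sigma_in/U_i\ge h$. It suffices to match all demand in this model of independent Poisson processes.

\paragraph{The base level.}
Call a base cube \emph{good} if all its demand can be matched to its base nodes. Let $d$ be its demand count. Except with probability $Ce^{-c\varepsilon^2V}\le Ce^{-cV^{1/3}}$, we have $V/8\le d\le2V$, and the cube has at least $d$ base nodes. Apply (M) to $d$ of them, chosen at random. For large $C_0$ and $M$, the cube is good except with probability $V^{-2q}$.

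Let $X_0=d\cdot\one\{\text{not good}\}$. By the Cauchy--Schwarz inequality,
\[
\E e^{X_0/V}\le1+CV^{-q}.
\]

\paragraph{The upper levels.}
A good base cube serves its own demand, and any other base cube passes all its demand upward. A level-$i$ cube receives $Y_i$ demand nodes from its subcubes, and has $Z_i\sim\mathrm{Poi}(\sigma_i)$ level-$i$ nodes. It passes $X_i=(Y_i-Z_i)_+$ demand nodes upward.

The variable $Y_1$ is a sum of at most $2^kV^{q-1}$ independent copies of $X_0$. So $\E e^{Y_1/V}\le2$ for large $M$. Whenever $\E e^{Y_i/V}\le2^{2^k}$, we have
\[
\E e^{X_i/V}\le1+\E e^{Y_i/V}\,\E e^{-Z_i/V}\le1+2^{2^k}e^{-\sigma_i/(2V)}\le1+e^{-i}.
\]
Since $Y_{i+1}$ is a sum of $2^k$ independent copies of $X_i$, this gives $\E e^{Y_{i+1}/V}\le2^{2^k}$. By induction, the bound holds for all $i$. Therefore
\[
\Prob(X_h\ge1)\le\frac{e^{-h}}{e^{1/V}-1}\le Ve^{-h}\to0 ,
\]
and all demand is matched with probability tending to one. \qed

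\subsection{Lower bounds and loss rates}

\begin{lemma}\label{lem:plane}
Let $k=2$, $\alpha\ge1$, $1/2\le\xi\le1$ and $R\ge1$. Every feasible supply-aware allocation leaves at least
\[
n\big(e^{-CR^{4/3}}-(1-\xi)\big)-o(n)
\]
demand nodes unmatched in expectation, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
A \emph{lower set} in a square is a subset that is closed under decreasing either coordinate. By Hall's theorem, the number of unmatched points of one sample in (U) is the largest difference of the two counts over lower sets. Compare each count with $N$ times the area. After taking complements and reflecting the square, the two resulting maxima have the same law. Hence a single sample $P$ satisfies
\[
\E\max_{\Omega\text{ lower}}\big(P(\Omega)-N|\Omega|\big)\ge c\sqrt N(\log N)^{3/4}.
\]

Condition on the supply locations, and hence on the radii. Make demand Poisson, and extend it to the plane. Tile the plane by squares of large side $L$, with a uniformly random shift. In each square, choose a lower set that maximizes the demand count minus $\xi$ times the area. It is a staircase polygon of perimeter at most $4L$. The union $\Omega$ of these polygons is stationary and independent of supply.

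Let $a=\Prob(0\in\Omega)$. A Poisson count in a square differs from its mean by $O(L)$ in expectation. So the intensity of demand in $\Omega$ is at least
\[
\xi a+cL^{-1}(\log L)^{3/4}.
\]
For $\rho\le L$, the $\rho$-neighborhood of the boundary of one polygon has area at most $8L\rho+\pi\rho^2\le12L\rho$. So a supply node of radius $\rho$, at any fixed location, reaches $\Omega$ with probability at most $a+12\rho/L$. This bound is trivial for $\rho>L$.

Since $\alpha\ge1$, we have $\sum_i\rho_i\le nR$. The demand in $\Omega$ therefore exceeds the number of its neighbors, in expectation, by at least
\[
n\Big(\frac{c(\log L)^{3/4}-12R}{L}-(1-\xi)\Big).
\]
Take $\log L=CR^{4/3}$ with $C$ large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:full}]
For $k=2$ and $\alpha\ge1$, apply Lemma~\ref{lem:plane}. For $k\ge3$, full service implies that the expected number of isolated supply nodes is at most $\varepsilon n+o(n)$. At least half of the nodes have radius at most $2^{1/\alpha}R$. Each of these is isolated with probability at least $\exp(-\kappa2^{k/\alpha}R^k)-o(1)$. Hence $R^k\ge c\log(1/(2\varepsilon))$.
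\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
(i) Given the supply locations, node $i$ is isolated with probability at least $e^{-v_i}-o(1)$, uniformly in $v_i$. We may assume $v_1\ge v_*$. Then the tangent at $\bar v^\beta$ to the function $f_0$ of Section~\ref{sec:act} lies above $f_0$. So the budget gives $\sum_ie^{-v_i}\ge ne^{-\bar v}$, which is the lower bound.

By Proposition~\ref{prop:lin}, $\Lambda^{\rm u}\le H_{1/\xi,\bar v}(\bar v)+o(1)$. Apply Proposition~\ref{prop:block} with $y=0$, taking $K=1$ if $k=2$ and $K=\log\bar v$ if $k\ge3$.

(ii) The lower bound is Lemma~\ref{lem:plane}. For the upper bound, make both sides Poisson and tile by squares of area $V$. In each square, discard randomly chosen points from the larger side until the counts agree, and apply (M) with $q=1$. This uses edges of length at most $C(\log V)^{3/4}$, and loses $O(\sqrt V)$ points per square in expectation. Take $\log V=cR^{4/3}$.
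\end{proof}

\section{Conclusion}\label{sec:concl}

Under a large distance budget, the best design is decided by the short side of the market. When supply is short, each supply node must find a partner, and the radius should be shared equally. When supply is in excess, a small part of the surplus should be turned into a hierarchy of long-range nodes, which removes the loss altogether. In the markets of Theorem~\ref{thm:unif} with $k\ge3$, even knowing the supply locations leaves the leading term of the loss unchanged.

Two cases remain. In the balanced plane we expect the uniform allocation to be exactly optimal for large distance budgets. There the obstructions to matching are large regions rather than isolated nodes, so our proof of Proposition~\ref{prop:block} does not apply. For intermediate budgets with $\xi\ge1$, it would be interesting to know whether an activation allocation is always optimal.

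\begin{thebibliography}{99}
\small
\bibitem{ASY} T.~Ameen, F.~Sentenac and S.~H.~Yu. A uniformity principle for spatial matching. arXiv:2601.13426, 2026.
\bibitem{ASY2} T.~Ameen, F.~Sentenac and S.~H.~Yu. Flexibility allocation in random bipartite matching markets: exact matching rates and dominance regimes. arXiv:2604.02295, 2026.
\bibitem{AY} T.~Ameen and S.~H.~Yu. Distance flexibility in spatial matching: the value of concentration. arXiv:2609.36361, 2026.
\bibitem{COPW} X.~Cheng, F.~Otto, M.~Palmieri and A.~Wachtel. A geometrically linear approximation of min-max optimal matching. arXiv:2609.08680, 2026.
\bibitem{DZ} J.~Ding and Z.~Zhuang. Long range order for random field Ising and Potts models. \emph{Comm. Pure Appl. Math.} 77, 2024.
\bibitem{DRY} S.~Dughmi, T.~Roughgarden and Q.~Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. \emph{STOC}, 2011.
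\bibitem{FFS} D.~S.~Fisher, J.~Fr\"ohlich and T.~Spencer. The Ising model in a random magnetic field. \emph{J. Stat. Phys.} 34, 1984.
\bibitem{FMZ} D.~Freund, S.~Martin and J.~K.~Zhao. Two-sided flexibility in platforms. Preprint, 2024.
\bibitem{GS} N.~Garc\'ia Trillos and D.~Slep\v{c}ev. On the rate of convergence of empirical measures in $\infty$-transportation distance. \emph{Canad. J. Math.} 67, 2015.
\bibitem{HPPS} A.~E.~Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm. Poisson matching. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 2009.
\bibitem{JG} W.~C.~Jordan and S.~C.~Graves. Principles on the benefits of manufacturing process flexibility. \emph{Management Sci.} 41, 1995.
\bibitem{Kneser} M.~Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.} 5, 1951.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
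\bibitem{LS} T.~Leighton and P.~Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 1989.
\bibitem{Luby} M.~Luby. LT codes. \emph{FOCS}, 2002.
\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\bibitem{PR} X.~P\'erez-Gim\'enez and A.~Raz. Perfect matchings in the random bipartite geometric graph. AMS meeting abstract 1161-05-76, 2020.
\bibitem{Shor} P.~W.~Shor. The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica} 6, 1986.
\bibitem{SY} P.~W.~Shor and J.~E.~Yukich. Minimax grid matching and empirical measures. \emph{Ann. Probab.} 19, 1991.
\bibitem{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
\bibitem{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118, 2000.
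\end{thebibliography}

\appendix

\section{Supplementary proofs for the uniformity principle}\label{app}

This appendix proves Lemma~\ref{lem:long}. Partition space into \emph{cells} of side $r/(2\sqrt k)$, indexed by $\mathbb Z^k$. Their volume $b$ is a constant multiple of $w$. Distances between cells are measured in $\ell^\infty$.

Two cells are \emph{adjacent} if they share a face, and \emph{$*$-adjacent} if they are at distance one. The union of two $*$-adjacent cells has diameter at most $r$. Put $J=\lceil6\sqrt k\rceil+1$. Points within distance $3r$ of each other lie in cells within distance $J$.

\subsection{The case $k=2$, $\lambda<1$}

Let $A$ be the union of the $j$ cells that meet $T\cup\{0\}$. It is covered by the balls of $T+z_0$, so $\cD(A)\le\cS(A)$ by~\eqref{eq:circuit}. These cells include the cell of the origin, they are connected by steps of length at most $J$, and $j\ge\Gamma/4$. There are at most $C^j$ such sets. By~\eqref{eq:chernoff}, the probability is at most
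\[
\sum_{j\ge\Gamma/4}C^j\exp\big(-(1-\sqrt\lambda)^2bj\big).
\]
This is at most $e^{-2w}$ when $\Gamma$ and $w$ are large.

\subsection{The case $k\ge3$, $\lambda=1$}

Here a large circuit has no expected surplus of demand, so the union bound above fails. Following~\cite{DZ}, we use a symmetry instead: supply and demand have the same law.

Let $Q$ be a large cube made of cells. By monotone convergence, it suffices to bound the probability of a long circuit with $T\subset Q$, uniformly in $Q$. Let $\eta$ consist of the supply in $Q$ and the demand in a much larger cube. Let $\iota(\eta)$ be the size of a largest independent set in its compatibility graph.

For a finite set $A$ of cells, obtain $\eta^A$ by exchanging the roles of supply and demand in $A\cap Q$. Then $\eta^A$ has the same law as $\eta$. Put
\[
\Delta(A)=\iota(\eta^A)-\iota(\eta).
\]
Let $d_x$ and $s_x$ count the points of $\cD$ and $\cS$ in the cell $x$. Put $Y_x=|d_x-b|+|s_x-b|$ and $\varphi=(2J+1)^{-k}$.

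Call $(\gamma,A)$ a \emph{$j$-pair} if $\gamma\subset[-2j,2j]^k$ is a $*$-connected set of $j$ cells, $A$ is a finite set of cells, and every lattice edge leaving $A$ ends in $\gamma$.

\begin{lemma}\label{lem:contour}
If a circuit with $T\subset Q$ and $t>\Gamma r$ exists, then for some $j\ge\Gamma$ there is a $j$-pair with
\[
\Delta(A)+\sum_{x\in\gamma}Y_x\ge\varphi bj .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an independent set containing $T$.}
Maximum independent sets correspond to the supply sets $T'$ that maximize $|T'|-|N(T')|$. This function is supermodular. It vanishes at $T$, by~\eqref{eq:circuit}, and it is nonpositive on subsets of $T$. So the union of any maximizer with $T$ is again a maximizer. Fix a maximum independent set $I\supset T$.

\emph{Step 2: contours.}
Give a cell the sign $+$ if it contains a supply node of $I$. Give it the sign $-$ if it contains a demand node of $I$, or if it lies at Euclidean distance more than $r$ from $Q$. Call the other cells \emph{neutral}. No cell has both signs, and cells of opposite signs are never $*$-adjacent.

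Call a cell \emph{rough} if it is within distance $J$ of a neutral cell. There are finitely many rough cells. If $x$ is not rough, then all cells within distance $J$ of $x$ have the sign of $x$. A \emph{contour} is a $*$-connected component of the rough cells. At least a fraction $\varphi$ of the cells of a contour are neutral.

We use two facts from~\cite{Timar}. Let $V$ be a connected component of the complement of a set $E\subset\mathbb Z^k$.
\begin{itemize}
\item[(T1)] If $E$ is $*$-connected, then the cells of $V$ that are $*$-adjacent to $E$ form a connected set.
\item[(T2)] If $E$ is connected, then the cells of $V$ that are adjacent to $E$ form a $*$-connected set.
\end{itemize}
Let $\gamma$ be a contour and $V$ a component of its complement. The cells of $V$ that are $*$-adjacent to $\gamma$ are not rough. By (T1) they have a common sign, which we call the \emph{label} of $V$.

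Every cell $x\in V$ within distance $J$ of a cell outside $V$ has this sign. Indeed, a shortest lattice path between the two cells leaves $V$ from a cell that is adjacent to $\gamma$ and within distance $J$ of $x$.

\emph{Step 3: a long contour.}
Let $V_\infty$ be the infinite connected component of the cells that are not rough. All cells within distance $J$ of $V_\infty$ have sign $-$.

The cells within distance $J$ of a cell meeting $T$ form a connected set. This set contains the cell of the origin, has diameter at least $\Gamma$, and avoids $V_\infty$. Let $\Omega$ be the component of the complement of $V_\infty$ that contains it. The inner boundary of $\Omega$ is rough, and it is $*$-connected by (T2). So it lies in one contour $\gamma$.

Let $j=|\gamma|$. Then $j\ge\Gamma$ and $\gamma\subset[-2j,2j]^k$. The infinite component of the complement of $\gamma$ has label $-$. Let $A$ be the union of the components with label $+$. Then $(\gamma,A)$ is a $j$-pair. The boundary cells of $A$ have sign $+$, so they lie in the cube $Q$. Hence $A\subset Q$.

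\emph{Step 4: the exchange.}
Let $I'$ consist of the points of $I$ outside $\gamma$, together with all demand nodes in $\gamma$. We claim that $I'$ is independent in $\eta^A$. Take two points of $I'$ within distance $r$ of each other.

If they lie in the same component of the complement of $\gamma$, they were of the same type in $\eta$, and they still are in $\eta^A$. Otherwise, each of them lies either in $\gamma$ or in a cell that carries the label of its component. In that case both are demand nodes of $\eta^A$. This proves the claim, and so
\[
\Delta(A)\ge\sum_{x\in\gamma}\big(d_x-|I\cap x|\big).
\]
A neutral cell contributes $d_x\ge b-Y_x$. Any other cell has $|I\cap x|\le\max\{d_x,s_x\}$, and so contributes at least $-Y_x$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:chain}
If $b$ is large in terms of $k$, then for every $j\ge1$,
\[
\Prob\Big(\text{some $j$-pair has }\Delta(A)+\sum_{x\in\gamma}Y_x\ge\varphi bj\Big)\le C\log(2j)\,\exp\big(-cbj^{1/3}\big).
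\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ we have $\E e^{\theta Y_x}\le4e^{2b\theta^2}$. There are at most $C^j$ sets $\gamma$. Taking $\theta=\varphi/8$, we see that $\sum_{x\in\gamma}Y_x\ge\varphi bj/2$ holds for some $\gamma$ with probability at most $e^{-cbj}$. It remains to bound the probability that $\Delta(A)\ge\varphi bj/2$ for some $j$-pair.

\emph{Increments.}
For fixed $A$ and $A'$, the difference $\Delta(A)-\Delta(A')$ has the law of $\iota(\eta^E)-\iota(\eta)$, where $E=A\triangle A'$. Given the configuration outside $E\cap Q$, these two terms have the same law. Each is a function of a Poisson process of total mass at most $2b|E|$, where $|E|$ counts cells. Each changes by at most one when a point is added.

Such a function of a Poisson process of total mass $M$ deviates from its mean by more than $y$ with probability at most $2\exp(-c\min\{y^2/M,y\})$; see~\cite{Wu}. Hence
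\begin{equation}\label{eq:incr}
\Prob\big(|\Delta(A)-\Delta(A')|\ge y\big)\le4\exp\Big(-c\min\Big\{\frac{y^2}{b\,|A\triangle A'|},\,y\Big\}\Big).
\end{equation}

\emph{Coarse-graining.}
We follow~\cite{FFS}. Let $A_i$ be the union of the dyadic blocks of side $2^i$ of which $A$ occupies more than half. Thus $A_0=A$. A \emph{face} of $A_i$ is a pair of adjacent blocks of which exactly one belongs to $A_i$.

Let $\Theta$ be a block, or a union of two adjacent blocks. The isoperimetric inequality in a box bounds $\min\{|A\cap\Theta|,|\Theta\setminus A|\}$ by $C2^i$ times the number of boundary edges of $A$ inside $\Theta$. The set $A$ has at most $2kj$ boundary edges. So
\[
|A\triangle A_i|\le C2^ij .
\]
Also, each face contains at least $c2^{i(k-1)}$ boundary edges of $A$, and in particular it meets $\gamma$. Put $L_i=2^{i(k-1)}$ and $m_i=j/L_i$. Then $A_i$ has at most $Cm_i$ faces. Let $i_*$ be the first index for which this bound is below one. Then $A_{i_*}$ is empty. For $i\le i_*$ we have $m_i\ge c$, and hence $2^i\le Cj^{1/2}$.

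\emph{Counting.}
Let $i\le i_*$. Traverse $\gamma$ by a $*$-walk of at most $2j$ steps, and mark every $L_i$-th cell. There are at most $Cm_i$ marks, and they can be chosen in at most $(4j+1)^k(2L_i+1)^{Cm_i}$ ways. Every face lies within distance $CL_i$ of a mark. So the faces form a subset of size at most $Cm_i$ of a set of $Cm_iL_i^k$ candidates. The faces determine the finite set $A_i$.

Since $\log(4j+1)\le C(i+1)m_i$, there are at most $\exp(C(i+1)m_i)$ possible sets $A_i$. Since $k\ge3$, the number of possible pairs $(A_i,A_{i+1})$ is at most
\[
\exp\big(C(i+1)\,4^{-i}j\big).
\]

\emph{Chaining.}
If $\Delta(A)\ge\varphi bj/2$, then for some $i<i_*$,
\[
|\Delta(A_i)-\Delta(A_{i+1})|\ge\frac{\varphi bj}{4(i+1)^2}.
\]
For a fixed pair, \eqref{eq:incr} bounds the probability of this event by $4\exp(-cbj\,2^{-i}(i+1)^{-4})$. For large $b$, half of this exponent absorbs the number of pairs, uniformly in $i$. Finally, $j\,2^{-i}(i+1)^{-4}\ge cj^{1/3}$ for $i<i_*$, and $i_*\le C\log(2j)$. Summing over $i$ completes the proof.
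\end{proof}

By Lemmas~\ref{lem:contour} and~\ref{lem:chain}, a long circuit exists with probability at most
\[
\sum_{j\ge\Gamma}C\log(2j)\exp\big(-cbj^{1/3}\big).
\]
Since $b$ is a constant multiple of $w$, this is at most $e^{-2w}$ when $\Gamma$ and $w$ are large. This proves Lemma~\ref{lem:long}. \qed

\end{document}
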